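\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\SSd{\mathbb{S}^d}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}}
\def\sfM{{\sf M}}
\def\sfF{{\sf F}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\dint{\textup{d}}
\def\ind{\mathbf{1}}
\def\Cov{\mathbf{C}\textup{ov}}

\begin{document}

\title{\bfseries A short proof of the Poisson mixture formula\\ for spherical splitting tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hug and Th\"ale showed that a splitting tessellation of the $d$-dimensional sphere has the same typical cell as a Poisson great hypersphere tessellation, and that its typical maximal $k$-face is an explicit mixture of typical Poisson $k$-faces. An elementary proof is given, valid for all dimensions and all regular direction distributions. Both tessellations are read off a binary tree whose labels have the same law along every branch, and the theorem follows from linearity of expectation and exchangeability. The same tree also yields the expectations and covariances of the spherical curvature measures.
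\end{abstract}

\tableofcontents

\section{Introduction}

Tessellations generated by repeated cell division have been part of stochastic geometry since Nagel and Weiss \cite{NW05} constructed the STIT tessellations of Euclidean space. An isotropic version on the two-dimensional sphere is due to Deu\ss, H\"orrmann and Th\"ale \cite{DHT}. The theory on $\SSd$, for any $d\ge2$ and any regular distribution $\kappa$ of great hyperspheres, was developed by Hug and Th\"ale \cite{HT}.

\medskip

In the splitting tessellation $Y_t$, each cell is exposed up to time $t$ to its own stream of random great hyperspheres, and a cut stops at the boundary of the cell. In the Poisson great hypersphere tessellation $\overline Y_t$, one stream serves all cells. The main distributional theorem of \cite{HT} (Theorem 7.8, resting on Theorems 7.4 and 7.6) says that the two models have the same typical cell, and that
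$$
\bQ_t^{(k)}=\frac{(d-k)2^{d-k-1}}{N_k(t)}\int_0^t\frac{\overline N_k(s)}{s}\,\overline\bQ_s^{(k)}\,\dint s\,,\qquad k\in\{0,\ldots,d-1\}\,.
$$
Here $\bQ_t^{(k)}$ and $\overline\bQ_s^{(k)}$ are the laws of the typical maximal $k$-face of $Y_t$ and of the typical $k$-face of $\overline Y_s$, while $N_k(t)$ and $\overline N_k(s)$ are the mean numbers of such faces. This link has recently been used in \cite{HT26} to find the length distribution of the typical maximal segment.

\medskip

The proof in \cite{HT} follows the Euclidean one of Schreiber and Th\"ale \cite{ST13}. It uses Dynkin's formula for a generator with unbounded rates, which calls for localization and uniform integrability. The cell intensity measures are then identified by uniqueness for a differential equation in a Banach space of measures. A further martingale and the Mecke equation lead from cells to faces. In Euclidean space, maximal faces can also be treated through the Mecke-type formula of \cite{NNTW}, which is derived from a global construction of the process; a spherical formula of this type appears in \cite{HT26}.

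\medskip

None of these tools is needed. Index the potential cells by the vertices of a binary tree, and give each vertex a waiting time and a great hypersphere. If all labels are independent, we obtain $Y_t$. If the vertices of each generation share one label, we obtain $\overline Y_t$. A cell, and the cut made in it, depend on a single branch of the tree, and along a single branch the two labellings have the same law. This settles the case of cells. It also shows that, in the mean, the cuts made in generation $n-1$ are the facets lying in the last of $n$ independent great hyperspheres. By exchangeability these make up the fraction $1/n$ of all facets, which explains the factor $1/s$ in the mixture.

\medskip

The ingredients are not new. The tree construction with rejected cuts goes back to \cite{NW05}; see also \cite{MN}. Reducing a sum over a tree to one branch is the many-to-one principle of branching processes \cite{Shi}. Closest in spirit is the known fact that the cell of a STIT tessellation containing a given point is a Poisson zero cell; this and the equality of the Euclidean typical cells go back to Nagel and Weiss \cite{NW03,NW05}. The incidence number $(d-k)2^{d-k-1}$ plays the same role here as in \cite{HT,ST13}. The contribution of this paper is the comparison generation by generation, which treats cells and faces of all dimensions at once. We are not aware of an earlier proof along these lines.

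\medskip

Section \ref{sec:prelim} introduces the two models. The theorem is proved in Section \ref{sec:typical}, without using any result of \cite{HT}. Section \ref{sec:second} is a supplement on which that proof does not depend. It derives from the same tree the expectation, covariance and pair-correlation formulas of \cite{HT}. The recursion for the capacity functional in \cite{HT} is not revisited. Numbered references to \cite{HT} are to its arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation from spherical geometry}

Let $d\ge2$, and let $\SS_{d-1}$ be the space of great hyperspheres of the unit sphere $\SSd\subset\RR^{d+1}$. The two closed hemispheres bounded by $S\in\SS_{d-1}$ are called $S^+$ and $S^-$, according to some fixed measurable rule. For $c\subset\SSd$, the set of great hyperspheres meeting the interior of $c$ is $\SS_{d-1}[c]$.

A spherical polytope $c$ is the trace on $\SSd$ of a polyhedral cone, possibly all of $\RR^{d+1}$. The traces of the $(k+1)$-dimensional faces of the cone are its $k$-faces, and they form the set $\cF_k(c)$. A tessellation is a finite family of $d$-dimensional spherical polytopes, its cells, which cover $\SSd$ and have disjoint interiors. Spaces of polytopes carry the Borel $\sigma$-field of the Hausdorff metric.

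Throughout, $\kappa$ is a probability measure on $\SS_{d-1}$ which is \emph{regular}: $\kappa(\{S:x\in S\})=0$ for every $x\in\SSd$.

\subsection{Poisson great hypersphere tessellations}

Let $S_1,S_2,\ldots$ have law $\kappa$, let $E_1,E_2,\ldots$ be standard exponential, and let all of these be independent. Put $\Gamma_n:=E_1+\cdots+E_n$, with $\Gamma_0:=0$. The tessellation $T_n$ generated by $S_1,\ldots,S_n$ consists of those sets
\begin{equation}\label{eq:cells}
S_1^{w_1}\cap\cdots\cap S_n^{w_n}\,,\qquad w\in\{+,-\}^n\,,
\end{equation}
which have interior points; in particular $T_0=\{\SSd\}$. Each cell comes from exactly one $w$. The Poisson great hypersphere tessellation with intensity measure $t\kappa$ is
$$
\overline Y_t:=T_n\qquad\text{if }\Gamma_n\le t<\Gamma_{n+1}\,.
$$
This event has probability $p_n(t):=e^{-t}t^n/n!$. For $n\geq1$ the density of $\Gamma_n$ is $p_{n-1}(s)=np_n(s)/s$, so that
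\begin{equation}\label{eq:gamma}
\frac1n\,\bP(\Gamma_n\le t)=\int_0^t\frac{p_n(s)}{s}\,\dint s\,.
\end{equation}
We write $\cF_k(T_n)$ for the set of $k$-faces of cells of $T_n$, each listed once, and call the $(d-1)$-faces facets. The following count is standard.

\begin{lemma}\label{lem:count}
Let $k\in\{0,\ldots,d-1\}$. Almost surely, each $F\in\cF_k(T_n)$ lies in exactly $d-k$ of $S_1,\ldots,S_n$, and each of these contains exactly $2^{d-k-1}$ facets of $T_n$ having $F$ as a face.
\end{lemma}

\begin{proof}
Let $u_i$ be a unit normal of $S_i$. By regularity, $u_i$ almost surely avoids any given proper linear subspace. Hence almost surely any $j\le d+1$ of the $u_i$ are linearly independent.

The faces of $T_n$ correspond bijectively to the sign vectors $(\operatorname{sgn}\langle x,u_i\rangle)_{i\le n}$ attained by points $x\in\SSd$: a face is the closure of the set of points with a given sign vector. One face is a face of another precisely if its sign vector arises from that of the other by turning some entries into zeros. By linear independence, the $k$-faces are those with exactly $d-k$ zeros. For the same reason, a small displacement of $x$ gives the zero entries any prescribed values in $\{+,0,-\}$ and leaves the other entries unchanged. So the facets in $S_i$ having $F$ as a face are obtained by keeping the zero at place $i$ and giving arbitrary signs to the other $d-k-1$ zeros.
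\end{proof}

\subsection{Splitting tessellations and labelled trees}

The splitting process $(Y_t)_{t\ge0}$ is the Markov jump process that starts from $\{\SSd\}$ and in which each cell $c$ is replaced by $c\cap S^+$ and $c\cap S^-$ at rate $\ind(S\in\SS_{d-1}[c])\,\kappa(\dint S)$. The pieces $c\cap S$ inserted up to time $t$ are the maximal $(d-1)$-faces of $Y_t$, and their $k$-faces are the maximal $k$-faces of $Y_t$.

We realize this process on the tree of finite words $w$ in the letters $+$ and $-$. Let the labels $(E_w,S_w)$ be independent copies of $(E_1,S_1)$. Starting with $c_\emptyset:=\SSd$ and $a_\emptyset:=0$, define
$$
b_w:=a_w+E_w\,,\qquad a_{w\pm}:=b_w\,,\qquad c_{w\pm}:=c_w\cap S_w^\pm\,.
$$
Call $w$ \emph{proper} if $c_w$ has interior points, and put
\begin{equation}\label{eq:tree}
Y_t:=\{c_w: w\text{ proper},\ a_w\le t<b_w\}\,.
\end{equation}
Thus every cell $c$ carries an exponential clock of rate one, and when the clock rings an independent $S$ with law $\kappa$ is proposed. If $S\in\SS_{d-1}[c]$, the cell is split. Otherwise one child equals $c$, the other is improper along with all its descendants, and the only effect is to restart the clock. By lack of memory, \eqref{eq:tree} is a Markov process with the required rates. It does not explode, since
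\begin{equation}\label{eq:finite}
\bE\,|\{w:a_w\le t\}|=\sum_{n\ge0}2^n\,\bP(\Gamma_n\le t)\le\sum_{n\ge0}\frac{(2t)^n}{n!}<\infty\,.
\end{equation}

The maximal $(d-1)$-faces of $Y_t$ are the sets $c_w\cap S_w$ with $S_w\in\SS_{d-1}[c_w]$ and $b_w\le t$. Almost surely no two of them have a face in common. Indeed, if $v\ne w$ and the lengths satisfy $|v|\le|w|$, then $c_v\cap S_v$ is independent of $S_w$, so by regularity none of its finitely many faces lies in $S_w$.

\section{Distributions of typical cells and maximal faces}\label{sec:typical}

\subsection{Comparison of intensity measures}

Everything rests on the following many-to-one identity.

\begin{lemma}\label{lem:branch}
If $n\ge0$ and $g$ is non-negative and measurable, then
$$
\bE\sum_{|w|=n,\ w\text{ \rm proper}}g(c_w,S_w,a_w,b_w)=\bE\sum_{c\in T_n}g(c,S_{n+1},\Gamma_n,\Gamma_{n+1})\,.
$$
\end{lemma}

\begin{proof}
Fix $w=w_1\ldots w_n$. The $n+1$ labels on the path from the root to $w$ are independent copies of $(E_1,S_1)$. Hence $(c_w,S_w,a_w,b_w)$ has the law of $(S_1^{w_1}\cap\cdots\cap S_n^{w_n},S_{n+1},\Gamma_n,\Gamma_{n+1})$. Sum over $w$ and use \eqref{eq:cells}.
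\end{proof}

Let $\sfM_t(B)$ and $\overline\sfM_t(B)$ be the mean numbers of cells of $Y_t$ and of $\overline Y_t$ in a Borel set $B$ of polytopes. Likewise, $\sfF_t^{(k)}(B)$ is the mean number of maximal $k$-faces of $Y_t$ in $B$, and $\overline\sfF_t^{(k)}(B)$ that of $k$-faces of $\overline Y_t$.

\begin{theorem}[{\cite[Theorems 7.4 and 7.6]{HT}}]\label{thm:intensity}
If $t\ge0$ and $k\in\{0,\ldots,d-1\}$, then
$$
\sfM_t=\overline\sfM_t\qquad\text{and}\qquad\sfF_t^{(k)}=(d-k)2^{d-k-1}\int_0^t\frac1s\,\overline\sfF_s^{(k)}\,\dint s\,.
$$
\end{theorem}

\begin{proof}
Fix $B$. Apply Lemma \ref{lem:branch} to $g(c,S,a,b)=\ind(c\in B,\ a\le t<b)$ and sum over $n$. The left side becomes $\sfM_t(B)$ and the right side becomes $\overline\sfM_t(B)$.

Next take $g(c,S,a,b)=\ind(S\in\SS_{d-1}[c],\ b\le t)\,|\cF_k(c\cap S)\cap B|$, and apply the lemma to the words of length $n-1$. The sets $c\cap S_n$ with $c\in T_{n-1}$ and $S_n\in\SS_{d-1}[c]$ are the facets of $T_n$ in $S_n$, namely the faces whose sign vector has its only zero at place $n$. By Lemma \ref{lem:count}, each $k$-face of $T_n$ in $S_n$ is a face of $2^{d-k-1}$ of them. Since $\Gamma_n$ is independent of the hyperspheres, summation over $n$ gives
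$$
\sfF_t^{(k)}(B)=2^{d-k-1}\sum_{n\ge1}\bP(\Gamma_n\le t)\;\bE\,|\{F\in\cF_k(T_n)\cap B:F\subset S_n\}|\,.
$$
The tessellation $T_n$ does not depend on the order of $S_1,\ldots,S_n$. So the last expectation is unchanged if the condition $F\subset S_n$ is replaced by $F\subset S_i$ for any $i\le n$. Each $F$ satisfies $d-k$ of these $n$ conditions. Averaging over $i$, we find that the expectation equals $\frac{d-k}{n}\,\bE|\cF_k(T_n)\cap B|$. Now \eqref{eq:gamma} yields
$$
\sfF_t^{(k)}(B)=(d-k)2^{d-k-1}\int_0^t\frac1s\sum_{n\ge1}p_n(s)\,\bE|\cF_k(T_n)\cap B|\,\dint s\,.
$$
The sum is $\overline\sfF_s^{(k)}(B)$, because $T_0$ has no $k$-faces.
\end{proof}

\subsection{The mixture formula}

Typical objects are defined in \cite{HT} as follows. Fix $e\in\SSd$ and a measurable, rotation covariant centre function $z$ with values in $\SSd\cup\{o\}$, where $o$ is the origin. Let $R(K,\,\cdot\,)$ be the law of $\varrho^{-1}K$, where $\varrho$ is a uniform random rotation subject to $\varrho e=z(K)$, or an unconstrained one if $z(K)=o$. If a process of polytopes has intensity measure $\Lambda$ with total mass $N\in(0,\infty)$, then its typical member has the law
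\begin{equation}\label{eq:typical}
\frac1N\int R(K,\,\cdot\,)\,\Lambda(\dint K)\,.
\end{equation}
Taking $\Lambda=\sfM_t,\ \overline\sfM_t,\ \sfF_t^{(k)},\ \overline\sfF_t^{(k)}$ defines $\bQ_t^{(d)},\ \overline\bQ_t^{(d)},\ \bQ_t^{(k)},\ \overline\bQ_t^{(k)}$, respectively. The total masses of $\sfF_t^{(k)}$ and $\overline\sfF_t^{(k)}$ are $N_k(t)$ and $\overline N_k(t)$.

For $t>0$ all four masses are positive and finite. For cells this follows from \eqref{eq:finite} and Theorem \ref{thm:intensity}. For faces, note that $T_{d-k}$ has one $k$-face and that there are at most $3^n$ sign vectors of length $n$. Therefore
$$
0<\overline N_k(s)\le\sum_{n\ge1}3^np_n(s)=e^{2s}-e^{-s}\,,\qquad s>0\,,
$$
so $\overline N_k(s)/s$ is bounded on $(0,t]$, and Theorem \ref{thm:intensity} gives $0<N_k(t)<\infty$.

\begin{theorem}[{\cite[Theorem 7.8]{HT}}]\label{thm:main}
Let $\kappa$ be regular and $t>0$. Then $\bQ_t^{(d)}=\overline\bQ_t^{(d)}$, and for $k\in\{0,\ldots,d-1\}$,
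$$
\bQ_t^{(k)}=\frac{(d-k)2^{d-k-1}}{N_k(t)}\int_0^t\frac{\overline N_k(s)}{s}\,\overline\bQ_s^{(k)}\,\dint s\,,\qquad N_k(t)=(d-k)2^{d-k-1}\int_0^t\frac{\overline N_k(s)}{s}\,\dint s\,.
$$
\end{theorem}

\begin{proof}
Integrate the probability kernel $R$ against both identities of Theorem \ref{thm:intensity}, and divide by the total masses as in \eqref{eq:typical}.
\end{proof}

The applications to maximal segments, the case $k=1$, follow as in \cite{HT}.

\begin{corollary}
Let $t>0$ and $C_t:=\frac2dt^d+\int_0^ts^{d-2}e^{-s}\,\dint s$. The typical maximal segment of $Y_t$ has mean length $2\pi t^{d-1}/((d-1)C_t)$, and its birth time has the density $s^{d-2}(2s+e^{-s})/C_t$ on $(0,t)$.
\end{corollary}

\begin{proof}
The edges of $T_n$ fill $\binom n{d-1}$ great circles. Each circle is a single edge if $n=d-1$ and consists of $2(n-d+1)$ edges if $n\ge d$. Averaging with the weights $p_n(s)$ shows that $\overline N_1(s)=s^{d-1}(2s+e^{-s})/(d-1)!$ and that the mean total edge length of $\overline Y_s$ is $2\pi s^{d-1}/(d-1)!$. By Theorem \ref{thm:intensity}, the maximal segments of $Y_t$ have mean number $N_1(t)=2^{d-2}C_t/(d-2)!$ and mean total length $2^{d-1}\pi t^{d-1}/(d-1)!$. The quotient is the mean length. The birth time has the distribution function $s\mapsto N_1(s)/N_1(t)$.
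\end{proof}

\begin{remark}
Lemma \ref{lem:branch} uses no spherical geometry. In a bounded convex window of $\RR^d$, let $\kappa$ be the normalized measure of the hyperplanes hitting the window, and rescale time accordingly. The first two lines of the proof of Theorem \ref{thm:intensity} then give the Euclidean cell identity \cite[Theorem 1]{ST13}.
\end{remark}

\section{First and second moments of curvature measures}\label{sec:second}

Write $\ell$ for the geodesic distance, $\cH^j$ for Hausdorff measure, $\beta_j:=\cH^j(\SS^j)$, and $\nu_{d-1}$ for the invariant probability measure on $\SS_{d-1}$. The functions $h,h_1,h_2:\SSd\to\RR$ are bounded and measurable. Let $\phi_j(K,h)$ be the integral of $h$ against the $j$th spherical curvature measure of $K$, and put
$$
\Sigma_j(t;h):=\sum_{c\in Y_t}\phi_j(c,h)\,,\qquad j\in\{0,\ldots,d\}\,.
$$
We use the following classical facts \cite[Section 6.5]{SW}. The curvature measures have mass at most one. We have $\phi_d(K,h)=\beta_d^{-1}\int_Kh\,\dint\cH^d$, and $\phi_j(\SSd,h)=0$ for $j<d$. If $K$ lies in a great hypersphere, then $\phi_{d-1}(K,h)=\beta_{d-1}^{-1}\int_Kh\,\dint\cH^{d-1}$. For a cell $c$ and $S\in\SS_{d-1}[c]$, additivity and the Crofton formula read
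\begin{align}
\phi_j(c\cap S^+,h)+\phi_j(c\cap S^-,h)-\phi_j(c,h)&=\phi_j(c\cap S,h)\,,\label{eq:add}\\
\int_{\SS_{d-1}[c]}\phi_j(c\cap S,h)\,\nu_{d-1}(\dint S)&=\phi_{j+1}(c,h)\,,\qquad j<d\,.\label{eq:crofton}
\end{align}
In \eqref{eq:crofton} we have omitted the hyperspheres that meet $c$ but not its interior. Each of them contains one of the finitely many faces of $c$, so they form a null set.

\subsection{Compensated sums over the tree}

Fix $t\ge0$. Let $g(s,c,S)$ be bounded and measurable, and zero unless $s\le t$ and $S\in\SS_{d-1}[c]$. Put $\bar g(s,c):=\int g(s,c,S)\,\kappa(\dint S)$ and
$$
J(g):=\sum_wg(b_w,c_w,S_w)-\int_0^t\sum_{c\in Y_s}\bar g(s,c)\,\dint s\,.
$$
The next lemma is the usual isometry for compensated jump sums, the mechanism behind the second-order results of \cite{HT,ST11}. On the tree it has a direct proof.

\begin{lemma}\label{lem:iso}
For such functions, $\bE J(g)=0$ and $\displaystyle\bE[J(g_1)J(g_2)]=\int_0^t\bE\sum_{c\in Y_s}\overline{g_1g_2}(s,c)\,\dint s$.
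\end{lemma}

\begin{proof}
By polarization we may take $g_1=g_2=g$. We have $J(g)=\sum_wD_w$, where
$$
D_w:=g(b_w,c_w,S_w)-G_w(b_w)\,,\qquad G_w(r):=\int_{a_w}^r\bar g(s,c_w)\,\dint s\,.
$$
Let $\bE_w$ denote integration over the label $(E_w,S_w)$ alone, which leaves $a_w$ and $c_w$ fixed. The standard exponential density equals its own tail function. Hence, for bounded measurable $q$,
$$
\bE_w\,q(b_w,S_w)=\bE_w\int_{a_w}^{b_w}\int q(s,S)\,\kappa(\dint S)\,\dint s\,.
$$
The choice $q=g(\,\cdot\,,c_w,\,\cdot\,)$ gives $\bE_wD_w=0$. The choice $q(s,S)=2g(s,c_w,S)G_w(s)$ gives $\bE_w[2g(b_w,c_w,S_w)G_w(b_w)]=\bE_wG_w(b_w)^2$. Therefore
$$
\bE_wD_w^2=\bE_w\,g(b_w,c_w,S_w)^2=\bE_w\int_{a_w}^{b_w}\overline{g^2}(s,c_w)\,\dint s\,.
$$
If $v\ne w$ and $|v|\le|w|$, then $D_v$ does not involve the label of $w$, so $\bE[D_vD_w]=0$. By \eqref{eq:finite}, $\sum_w\bE D_w^2<\infty$. Thus the orthogonal series $\sum_wD_w$ converges in $L^2$, and both claims follow.
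\end{proof}

\subsection{The surface measure}

For $y\neq-x$, let $\kappa(x,y)$ be the $\kappa$-measure of the great hyperspheres meeting the geodesic segment from $x$ to $y$. Also put $\overline\kappa(h):=\beta_{d-1}^{-1}\int\int_Sh\,\dint\cH^{d-1}\,\kappa(\dint S)$.

\begin{theorem}[{\cite[Theorems 4.2 and 5.4, Corollary 5.5]{HT}}]\label{thm:surface}
If $\kappa$ is regular, then $\bE\Sigma_{d-1}(t;h)=t\,\overline\kappa(h)$, and $\Cov(\Sigma_{d-1}(t;h_1),\Sigma_{d-1}(t;h_2))$ equals
$$
\frac1{\beta_{d-1}^2}\int_{\SS_{d-1}}\int_S\int_S\frac{1-e^{-t\kappa(x,y)}}{\kappa(x,y)}\,h_1(x)h_2(y)\,\cH^{d-1}(\dint x)\,\cH^{d-1}(\dint y)\,\kappa(\dint S)\,,
$$
where the quotient is read as $t$ if $\kappa(x,y)=0$. If $\kappa=\nu_{d-1}$, the covariance equals
$$
\frac{\pi\beta_{d-2}}{\beta_d\beta_{d-1}^2}\int_{\SSd}\int_{\SSd}\frac{1-e^{-t\ell(x,y)/\pi}}{\ell(x,y)\sin\ell(x,y)}\,h_1(x)h_2(y)\,\cH^d(\dint x)\,\cH^d(\dint y)\,.
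$$
\end{theorem}

\begin{proof}
For $s\le t$ let $g(s,c,S):=\beta_{d-1}^{-1}\int_{S\cap\operatorname{int}c}h\,\dint\cH^{d-1}$. This equals $\phi_{d-1}(c\cap S,h)$ if $S\in\SS_{d-1}[c]$, so $\Sigma_{d-1}(t;h)=\sum_wg(b_w,c_w,S_w)$ by \eqref{eq:add}. Given a tessellation, $\kappa$-almost every $S$ contains no facet of a cell, and then the sets $S\cap\operatorname{int}c$ partition $S$ up to an $\cH^{d-1}$-null set. Hence $\sum_{c\in Y_s}\bar g(s,c)=\overline\kappa(h)$, and $J(g)=\Sigma_{d-1}(t;h)-t\,\overline\kappa(h)$.

Lemma \ref{lem:iso} now gives the mean. It also gives the first covariance formula, with the quotient replaced by
$$
\int_0^t\sfM_s(\{c:x,y\in\operatorname{int}c\})\,\dint s\,.
$$
By Theorem \ref{thm:intensity}, the integrand is the probability that no hypersphere of $\overline Y_s$ meets the segment from $x$ to $y$. This is $e^{-s\kappa(x,y)}$, as required.

If $\kappa=\nu_{d-1}$, then $\kappa(x,y)=\ell(x,y)/\pi$. It remains to show, for measurable $q\ge0$, that
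$$
\int_{\SS_{d-1}}\int_{S\times S}q\,\dint(\cH^{d-1}\otimes\cH^{d-1})\,\nu_{d-1}(\dint S)=\frac{\beta_{d-2}}{\beta_d}\int_{\SSd\times\SSd}\frac{q}{\sin\ell}\,\dint(\cH^d\otimes\cH^d)\,.
$$
Averaging $q$ over all rotations changes neither side and produces a function $q_0(\ell(x,y))$. In polar coordinates both sides then equal $\beta_{d-1}\beta_{d-2}\int_0^\pi q_0(r)\sin^{d-2}r\,\dint r$.
\end{proof}

\begin{remark}
For $\kappa=\nu_{d-1}$ and $t>0$, the random measure $\Sigma_{d-1}(t;\,\cdot\,)$ has mean density $t/\beta_d$. Dividing its covariance density by $(t/\beta_d)^2$ and adding one gives the pair-correlation function of \cite[Theorem 5.13]{HT},
$$
r\mapsto1+\frac{\pi\beta_{d-2}\beta_d}{\beta_{d-1}^2}\,\frac{1-e^{-tr/\pi}}{t^2r\sin r}\,,\qquad r\in(0,\pi)\,.
$$
\end{remark}

\subsection{Curvature measures of arbitrary order}

Let $\kappa=\nu_{d-1}$ and put
$$
A_{i,j}(s):=\sum_{c\in Y_s}\int_{\SS_{d-1}[c]}\phi_i(c\cap S,h_1)\,\phi_j(c\cap S,h_2)\,\nu_{d-1}(\dint S)\,.
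$$
The recursions used in \cite{HT,ST11} can be replaced by one application of Lemma \ref{lem:iso}.

\begin{theorem}[{\cite[Theorems 4.1 and 5.8]{HT}}]
If $j\in\{0,\ldots,d\}$, then
$$
\bE\Sigma_j(t;h)=\frac{t^{d-j}}{(d-j)!}\,\frac1{\beta_d}\int_{\SSd}h\,\dint\cH^d\,.
$$
If $k,l\in\{0,\ldots,d-1\}$, then
$$
\Cov(\Sigma_{d-1-k}(t;h_1),\Sigma_{d-1-l}(t;h_2))=\sum_{m=0}^k\sum_{n=0}^l\int_0^t\frac{(t-s)^{k+l-m-n}}{(k-m)!\,(l-n)!}\,\bE A_{d-1-m,d-1-n}(s)\,\dint s\,.
$$
\end{theorem}

\begin{proof}
For $s\le t$ and $S\in\SS_{d-1}[c]$ define
$$
u(s,K):=\sum_{i=j}^d\frac{(t-s)^{i-j}}{(i-j)!}\,\phi_i(K,h)\,,\qquad g(s,c,S):=u(s,c\cap S)\,,
$$
and note that $\phi_d(c\cap S,h)=0$. By \eqref{eq:add}, the function $U(s):=\sum_{c\in Y_s}u(s,c)$ jumps by $g(s,c,S)$ when $c$ is split by $S$ at time $s$. By \eqref{eq:crofton}, $\partial_su(s,c)=-\bar g(s,c)$. Adding up the jumps and the increments between them, we get
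$$
J(g)=U(t)-U(0)=\Sigma_j(t;h)-\frac{t^{d-j}}{(d-j)!}\,\phi_d(\SSd,h)\,.
$$
The first part of Lemma \ref{lem:iso} gives the mean. The second part, applied with $(j,h)=(d-1-k,h_1)$ and $(d-1-l,h_2)$, gives the covariance.
\end{proof}

In \cite{HT} the summand with indices $m,n$ is written, equivalently, as $\binom{k+l-m-n}{k-m}$ times the $(k+l-m-n+1)$-fold iterated integral of $\bE A_{d-1-m,d-1-n}$.

\end{document}
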